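\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prof}[1]{\mathbf{#1}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PSL}{PSL}

\title[A short construction of just-infinite torsion groups]{A short construction of hereditarily just-infinite torsion groups with large first $\ell^2$-Betti number}
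\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Kionke and Schesler that there are
$d$-generated, residually finite, hereditarily just-infinite torsion groups whose
first $\ell^2$-Betti number is arbitrarily close to $d-1$. The groups are defined
by one recursion on relation modules. Taking commutators twice shows directly that
they and their profinite completions are hereditarily just-infinite, so no
structure theory of just-infinite groups is needed.
\end{abstract}
\maketitle

\section{Introduction}
A group is \emph{just-infinite} if it is infinite and each of its non-trivial
normal subgroups has finite index. It is \emph{hereditarily just-infinite} if all
its subgroups of finite index share this property. For profinite groups one uses
the same definitions with closed normal subgroups of open subgroups.

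In Wilson's theory~\cite{Wilson71}, the residually finite hereditarily
just-infinite groups form one of three basic types, alongside simple groups and
branch groups. They are hard to find. The standard examples are higher rank
lattices such as $\PSL_3(\Z)$ and the $p$-groups of Ershov and
Jaikin-Zapirain~\cite{EJ13}. Kionke and Schesler~\cite{KS24} discovered examples
which are almost as large as free groups when measured by the first $\ell^2$-Betti
number $b_1^{(2)}$. The purpose of this note is a simpler proof of their theorem.
For a sequence of primes $\Pi=(p_i)_{i\in\N}$, call a group \emph{$\Pi$-graded}
if it has a descending chain of finite index normal subgroups, with trivial
intersection, whose $i$-th factor is an elementary abelian $p_i$-group.

\begin{theorem*}[Kionke--Schesler; Theorem~\ref{thm:main} below]
For every sequence $\Pi$ of pairwise distinct primes, every integer $d\geq 2$ and
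every $\varepsilon>0$, some $d$-generated $\Pi$-graded torsion group $\Gamma$ is
hereditarily just-infinite and satisfies $b_1^{(2)}(\Gamma)>d-1-\varepsilon$.
\end{theorem*}

We also recover the supplement in \cite[Theorem~5.1]{KS24}: the profinite
completion of $\Gamma$ is the inverse limit along the chain, and it is
hereditarily just-infinite too.

The theorem has several predecessors. Osin~\cite{Osin11} and
Schlage-Puchta~\cite{SP12} obtained residually finite torsion groups of positive
rank gradient by exploiting that a high power is a cheap relation. L\"uck and
Osin~\cite{LO11} obtained such groups with $b_1^{(2)}>0$. Kionke and Schesler
turned this idea into a tower of finite groups
\[
G_0\longleftarrow G_1\longleftarrow G_2\longleftarrow\cdots,
\]
where the kernel $V_{k+1}$ of $G_{k+1}\to G_k$ is a quotient of the mod $p_{k+1}$
relation module of $G_k$. They factor out powers of words whose order has passed a
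threshold, and the vectors fixed by certain subgroups of $G_k$. We keep this
framework, which is theirs.

What we change is the choice of these subgroups. In \cite{KS24} they are normal
closures. Their size is estimated through a classification of the normal subgroups
of coprime semidirect products, inside an induction with seven hypotheses, and the
outcome is a just-infinite profinite group. The hereditary property is then
deduced from the rank gradient and Wilson's structure theory~\cite{Wilson00}. We
use instead the subgroups
\[
(g-1)V_k\leq G_k\qquad(g\in G_{k-1}).
\]
They need not be normal, but there are at most $|G_{k-1}|$ of them, and for
$g\neq1$ their order is exponential in $|G_{k-1}|$. So it is cheap to remove their
fixed vectors. Now suppose that a subgroup $L$ is normalized by some term of the
chain and contains an element with image $g\neq 1$ in $G_{k-1}$, where $k$ is
large. One commutator shows that the image of $L$ in $G_k$ contains $(g-1)V_k$.
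A second one shows that its image in $G_{k+1}$ contains all of $V_{k+1}$. Since
$L$ was not assumed to be normal, this gives the hereditary property at once, in
the discrete and in the profinite setting. (For general criteria for an inverse
limit to be hereditarily just-infinite, see \cite{Wilson10,Reid17}; we do not use
them.)

We also shorten the estimate of $b_1^{(2)}$. In \cite{KS24} it passes through
finitely presented covers and the approximation results of \cite{EL14,Kionke18}.
We retain the idea that reduction modulo a large prime changes little, but apply
it to one matrix at a time. Then only the easy half of L\"uck's approximation
theorem is needed, and we include its proof. Apart from the standard
formula~\eqref{eq:betti} for $b_1^{(2)}$, the argument is self-contained.

\section{$\Pi$-graded torsion groups}
From now on $\Pi=(p_i)_{i\in\N}$ is a sequence of pairwise distinct primes. In
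particular, $p_i\to\infty$.

\begin{definition}
A \emph{residual chain} in a group $\Gamma$ is a sequence
$\Gamma=\Gamma_0\geq\Gamma_1\geq\cdots$ of normal subgroups of finite index with
trivial intersection. It is a \emph{$\Pi$-grading} if $\Gamma_{k-1}/\Gamma_k$ is
an elementary abelian $p_k$-group for all $k\geq1$.
\end{definition}

A $\Pi$-grading contains, term by term, the verbal series used in
\cite[Definition~2.2]{KS24}, so for finitely generated groups the two notions of
$\Pi$-graded group agree. Part (1) of the next lemma is due to
Osin~\cite{Osin11}, and (2) is a variant of \cite[Proposition~2.3]{KS24}.

\begin{lemma}\label{lem:coprime}
Let $\Gamma$ be a torsion group with a $\Pi$-grading $(\Gamma_k)$.
\begin{enumerate}
\item Every subgroup of finite index contains some $\Gamma_k$.
\item If $L\leq\Gamma$ is normalized by $\Gamma_j$ and $\Gamma_j\leq L\Gamma_k$
for all $k\geq j$, then $\Gamma_j\leq L$.
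\end{enumerate}
\end{lemma}
\begin{proof}
If $z\in\Gamma_k$, then the finite group $\langle z\rangle$ embeds in
$\Gamma_k/\Gamma_l$ for large $l$, so its order involves only primes $p_i$ with
$i>k$. Hence, given $m\in\N$, all elements of $\Gamma_k$ have order prime to $m$
once $k$ is large.

For (1), take for $m$ the index of the normal core of the subgroup. For (2), let
$x\in\Gamma_j$, take $m=\ord(x)$, and write $x=yz$ with $y\in L$ and
$z\in\Gamma_k$ for a large $k$. Then $x$ and $z$ have coprime orders and the same
image in $L\Gamma_j/L$. This image is therefore trivial.
\end{proof}

\section{Ranks and the first $\ell^2$-Betti number}
An $s\times d$ matrix $A$ over $\Z[\Gamma]$ defines a bounded operator
$\ell^2(\Gamma)^s\to\ell^2(\Gamma)^d$ by right multiplication. Let $P$ be the
orthogonal projection onto the orthogonal complement of its kernel. The \emph{von
Neumann rank} of $A$ is $\rk_\Gamma(A)=\tr_\Gamma(P)$, where
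$\tr_\Gamma(P)=\sum_{i=1}^s\langle Pe_i,e_i\rangle$ for the standard basis
$e_1,\dots,e_s$ of $\Z[\Gamma]^s$.

Let $F$ be free of rank $d$, with a fixed basis, and let $\Gamma=F/N$ be infinite.
Each $r\in N$ traces a closed path at $1$ in the Cayley graph of $\Gamma$, and so
defines a cellular $1$-cycle in $\Z[\Gamma]^d$. A \emph{relation matrix} is a
matrix whose rows are finitely many of these cycles. We have
\begin{equation}\label{eq:betti}
b_1^{(2)}(\Gamma)=d-1-\sup\{\rk_\Gamma(A)\mid A\text{ a relation matrix}\}.
\end{equation}
This is the definition of $b_1^{(2)}$, evaluated on the Cayley complex. Indeed,
the $1$-cycles with coefficients in the group von Neumann algebra have dimension
$d-1$, the boundaries are the directed union of the images of the relation
matrices, and the dimension is additive and continuous along directed unions
\cite[Theorem~6.7]{Lueck02}; see also \cite[Section~2]{EL14}.

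The next lemma replaces \cite[Section~3]{KS24}. Its proof combines Kazhdan's
inequality, which is the easy half of \cite{Lueck94}, with the usual determinant
bound for torsion in homology.

\begin{lemma}\label{lem:rank}
Let $(\Gamma_k)$ be a residual chain in $\Gamma$, put $n_k=[\Gamma:\Gamma_k]$, and
let $q_k$ be primes tending to infinity. Let $A$ be an $s\times d$ matrix over
$\Z[\Gamma]$, and let $A_k$ be the integer matrix of the induced map
$\Z[\Gamma/\Gamma_k]^s\to\Z[\Gamma/\Gamma_k]^d$. Then
\[
\rk_\Gamma(A)\leq\liminf_{k\to\infty}\frac{\rk_{\F_{q_k}}(A_k)}{n_k}.
\]
\end{lemma}
\begin{proof}
Let $c\geq1$ be at least the sum of the absolute values of all coefficients in
$A$. Then $A$ and all $A_k$ have operator norm at most $c$. Put
$\rho_k=\rk_\Q(A_k)$ and $\sigma_k=\rk_{\F_{q_k}}(A_k)$.

Choose a $\rho_k\times\rho_k$ submatrix $B$ of $A_k$ with $\det B\neq0$. The
cokernel of $B$ has order $|\det B|\leq c^{\rho_k}\leq c^{dn_k}$, and it maps onto
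$\F_{q_k}^{\,\rho_k-\sigma_k}$. Thus
\begin{equation}\label{eq:det}
0\leq\frac{\rho_k-\sigma_k}{n_k}\leq\frac{d\log c}{\log q_k}\longrightarrow0 .
\end{equation}

On $[0,c^2]$ the polynomials $f_m(t)=1-(1-t/c^2)^m$ increase to the indicator
function of $(0,c^2]$. So $\rk_\Gamma(A)=\lim_m\tr_\Gamma f_m(AA^*)$ by the
spectral theorem. Fix $m$. For large $k$, no non-trivial group element occurring
in $f_m(AA^*)$ lies in $\Gamma_k$, and then
\[
\tr_\Gamma f_m(AA^*)=\frac{\tr f_m(A_kA_k^*)}{n_k}\leq\frac{\rho_k}{n_k}.
\]
Hence $\rk_\Gamma(A)\leq\liminf_k\rho_k/n_k$, and \eqref{eq:det} finishes the
proof.
\end{proof}

\section{Fixed vectors in relation modules}
Let $G=F/R$ be a finite group of order $n$ and let $p$ be a prime. Conjugation
makes $M=R/[R,R]R^p$ a left $\F_p[G]$-module, the \emph{mod $p$ relation module}.
The Cayley graph of $G$ has fundamental group $R$, so its cellular chain complex
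gives an exact sequence
\begin{equation}\label{eq:sequence}
0\longrightarrow M\longrightarrow\F_p[G]^d\longrightarrow\F_p[G]
\longrightarrow\F_p\longrightarrow0,
\end{equation}
in which the class of $r\in R$ is sent to the cycle traced by $r$. The following
dimension formula goes back to Gasch\"utz~\cite{Gaschuetz54}.

\begin{lemma}\label{lem:fixed}
If $p\nmid n$, then every subgroup $H\leq G$ satisfies
\[
\dim M^H=\frac{(d-1)n}{|H|}+1\leq\frac{dn}{|H|}
\qquad\text{and}\qquad
M=M^H+\sum_{h\in H}(h-1)M.
\]
\end{lemma}
\begin{proof}
The idempotent $e=|H|^{-1}\sum_{h\in H}h$ projects every $\F_p[G]$-module onto its
$H$-fixed vectors. So \eqref{eq:sequence} remains exact after passing to $H$-fixed
vectors, and the formula follows from $\dim\F_p[G]^H=n/|H|$. For the second claim,
write $v=ev-|H|^{-1}\sum_{h\in H}(h-1)v$.
\end{proof}

\section{The hereditarily just-infinite groups}
Let $d\geq2$ and $\varepsilon>0$. Choose $0<\delta\leq\frac18$ with
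$2\delta<\varepsilon$, and enumerate the free group of rank $d$ as
$F=\{w_1,w_2,\dots\}$. We define finite index normal subgroups
$F=R_0\geq R_1\geq\cdots$ such that $V_k=R_{k-1}/R_k$ is an elementary abelian
$p_k$-group. We write $G_k=F/R_k$ and $n_k=|G_k|$. Note that $V_k$ is both a
normal subgroup of $G_k$ and a $G_{k-1}$-module.

Suppose that $R_0,\dots,R_k$ are defined. Let $M_k$ be the mod $p_{k+1}$ relation
module of $G_k$. Since $p_{k+1}\nmid n_k$, Lemma~\ref{lem:fixed} applies to it.
Put $\mathcal H_0=\emptyset$, and for $k\geq1$ let $\mathcal H_k$ be the set of
those subgroups
\[
H=(g-1)V_k\leq G_k\quad(g\in G_{k-1})
\qquad\text{for which}\qquad |H|\geq dn_{k-1}/\delta .
\]
Let $K_k\subseteq M_k$ be the sum of the following subspaces:
\begin{enumerate}[label=(\alph*)]
\item\label{it:powers} for each $i$ such that the order $m$ of $w_i$ in $G_k$ is
at least $2^i/\delta$, the submodule generated by the class of $w_i^m$;
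\item\label{it:fixed} for each $H\in\mathcal H_k$, the subspace $M_k^H$.
\end{enumerate}
Conjugation in $G_k$ permutes $\mathcal H_k$, because
$x(g-1)V_k=(xgx^{-1}-1)V_k$ for $x\in G_{k-1}$. So $K_k$ is a submodule. We define
$R_{k+1}$ to be its preimage in $R_k$. This is a normal subgroup of $F$, and
$V_{k+1}=M_k/K_k$.

Finally, put
\[
N=\bigcap_k R_k,\qquad \Gamma=F/N,\qquad \Gamma_k=R_k/N,\qquad
\prof{G}=\varprojlim_k G_k .
\]
We regard $\Gamma$ as a subgroup of the profinite group $\prof G$.

\begin{lemma}\label{lem:count}
For all $k\geq0$ the following hold.
\begin{enumerate}
\item $\dim K_k\leq2\delta n_k$. In particular $V_{k+1}\neq0$, so
$n_k\to\infty$.
\item $\dim\,(g-1)V_{k+1}\geq n_k/4$ for every $g\in G_k\setminus\{1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In \ref{it:powers}, the class of $w_i^m$ is fixed by $w_i$, so its orbit has
at most $n_k/m\leq2^{-i}\delta n_k$ elements. These submodules together have
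dimension at most $\delta n_k$. In \ref{it:fixed}, which is void for $k=0$, there
are at most $n_{k-1}$ subspaces, each of dimension at most
$dn_k/|H|\leq\delta n_k/n_{k-1}$. They also contribute at most $\delta n_k$. As
$\dim M_k=(d-1)n_k+1>2\delta n_k$, we have $V_{k+1}\neq0$.

(2) By Lemma~\ref{lem:fixed},
\[
\dim\,(g-1)M_k=\dim M_k-\dim M_k^{\langle g\rangle}
=(d-1)n_k\Bigl(1-\frac1{\ord(g)}\Bigr)\geq\frac{n_k}2 .
\]
Passing to $M_k/K_k$ lowers this dimension by at most $2\delta n_k\leq n_k/4$.
\end{proof}

The key step is the following commutator argument.

\begin{proposition}\label{prop:commutators}
Let $L$ be a non-trivial subgroup of $\prof G$ that is normalized by some
$\Gamma_i$, and let $L_k$ be its image in $G_k$. Then there is $j\geq i$ such that
$\Gamma_j/\Gamma_k\leq L_k$ for all $k\geq j$.
\end{proposition}
\begin{proof}
Choose $j>i$ such that
\[
L_{k-1}\neq\{1\}\qquad\text{and}\qquad 2^{n_{k-1}/4}\geq dn_{k-1}/\delta
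\qquad\text{for all }k\geq j.
\]
Let $k\geq j$, pick $1\neq g\in L_{k-1}$, and put $H=(g-1)V_k$. By
Lemma~\ref{lem:count}(2) we have $|H|\geq2^{n_{k-1}/4}$, so $H\in\mathcal H_k$.

The elements of $H$ are the commutators $\tilde gv\tilde g^{-1}v^{-1}$, where
$v\in V_k$ and $\tilde g\in L_k$ is a lift of $g$. Since
$V_k=\Gamma_{k-1}/\Gamma_k$ normalizes $L_k$, we obtain $H\leq L_k$. The same
argument one level higher gives $(h-1)V_{k+1}\leq L_{k+1}$ for every $h\in L_k$.
But $M_k^H\subseteq K_k$ by \ref{it:fixed}, so Lemma~\ref{lem:fixed} yields
\[
V_{k+1}=\sum_{h\in H}(h-1)V_{k+1}\leq L_{k+1}.
\]
Thus $L_{k+1}$ is the full preimage of $L_k$ for every $k\geq j$, and the claim
follows by induction on $k$.
\end{proof}

\begin{theorem}\label{thm:main}
The group $\Gamma$ is a $d$-generated, $\Pi$-graded, hereditarily just-infinite
torsion group, and
\[
b_1^{(2)}(\Gamma)\geq d-1-2\delta>d-1-\varepsilon .
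\]
Its profinite completion is $\prof G$, which is also hereditarily just-infinite.
\end{theorem}
\begin{proof}
By construction $\Gamma$ is $d$-generated and $(\Gamma_k)$ is a $\Pi$-grading.
By Lemma~\ref{lem:count}(1), $\Gamma$ is infinite.

\smallskip
\emph{Torsion.} Fix $i$ and let $m_k$ be the order of $w_i$ in $G_k$, so that
$m_k$ divides $m_{k+1}$. If $m_k\geq2^i/\delta$, then $m_{k+1}=m_k$ by
\ref{it:powers}. Hence the sequence $(m_k)$ is bounded, and so it is eventually
equal to some $m$. Then $w_i^m\in N$.

\smallskip
\emph{The $\ell^2$-Betti number.} Let $A$ be the relation matrix of
$r_1,\dots,r_s\in N$. In view of \eqref{eq:sequence}, the image of $A_k$ modulo
$p_{k+1}$ is the submodule of $M_k$ generated by the classes of $r_1,\dots,r_s$.
These lie in $K_k$, because $N\leq R_{k+1}$. Therefore
$\rk_{\F_{p_{k+1}}}(A_k)\leq2\delta n_k$. Lemma~\ref{lem:rank} gives
$\rk_\Gamma(A)\leq2\delta$, and \eqref{eq:betti} gives the stated bound.

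\smallskip
\emph{Normal subgroups.} Let $L$ be a non-trivial normal subgroup of a finite
index subgroup of $\Gamma$. By Lemma~\ref{lem:coprime}(1), $L$ is normalized by
some $\Gamma_i$. Proposition~\ref{prop:commutators} provides $j\geq i$ with
$\Gamma_j\leq L\Gamma_k$ for all $k\geq j$. Then $\Gamma_j\leq L$ by
Lemma~\ref{lem:coprime}(2), so $L$ has finite index.

\smallskip
\emph{The completion.} By Lemma~\ref{lem:coprime}(1), the profinite completion of
$\Gamma$ is $\prof G$. A non-trivial closed normal subgroup $\prof L$ of an open
subgroup of $\prof G$ is normalized by some $\Gamma_i$. Since $\prof L$ is closed,
Proposition~\ref{prop:commutators} shows that it contains the kernel of
$\prof G\to G_j$ for some $j$. Hence it is open.
\end{proof}

\begin{remark}
(a) A character of $V_k$ is trivial on $(g-1)V_k$ exactly when $g$ fixes it. So
for large $k$, and after extending scalars, rule \ref{it:fixed} discards the
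eigenspaces of those characters of $V_k$ whose $G_{k-1}$-orbit is not free. It is
cheap because almost all orbits are free.

(b) Some hypothesis on $\Pi$ is necessary. Jaikin-Zapirain and Kionke~\cite{JK24}
showed that $b_1^{(2)}$ vanishes for every finitely generated just-infinite group
that is residually-$p$ for a single prime $p$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{EJ13}
M.~Ershov and A.~Jaikin-Zapirain, \emph{Groups of positive weighted deficiency and
their applications}, J. Reine Angew. Math. \textbf{677} (2013), 71--134.

\bibitem{EL14}
M.~Ershov and W.~L\"uck, \emph{The first $L^2$-Betti number and approximation in
arbitrary characteristic}, Doc. Math. \textbf{19} (2014); arXiv:1206.0474.

\bibitem{Gaschuetz54}
W.~Gasch\"utz, \emph{\"Uber modulare Darstellungen endlicher Gruppen, die von
freien Gruppen induziert werden}, Math. Z. \textbf{60} (1954), 274--286.

\bibitem{JK24}
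A.~Jaikin-Zapirain and S.~Kionke, \emph{Asymptotic invariants of residually finite
just infinite groups}, arXiv:2412.14765.

\bibitem{Kionke18}
S.~Kionke, \emph{Characters, $L^2$-Betti numbers and an equivariant approximation
theorem}, Math. Ann. \textbf{371} (2018), 405--444.

\bibitem{KS24}
S.~Kionke and E.~Schesler, \emph{Hereditarily just-infinite torsion groups with
positive first $\ell^2$-Betti number}, arXiv:2401.04542.

\bibitem{Lueck94}
W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional
analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem{Lueck02}
W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and
$K$-theory}, Ergeb. Math. Grenzgeb. (3), vol.~44, Springer, Berlin, 2002.

\bibitem{LO11}
W.~L\"uck and D.~Osin, \emph{Approximating the first $L^2$-Betti number of
residually finite groups}, J. Topol. Anal. \textbf{3} (2011), 153--160.

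\bibitem{Osin11}
D.~Osin, \emph{Rank gradient of torsion groups}, Bull. Lond. Math. Soc.
\textbf{43} (2011), 10--16; arXiv:0905.1322.

\bibitem{Reid17}
C.~D.~Reid, \emph{Inverse system characterizations of the (hereditarily) just
infinite property in profinite groups}, arXiv:1708.08301.

\bibitem{SP12}
J.-C.~Schlage-Puchta, \emph{A $p$-group with positive rank gradient}, J. Group
Theory \textbf{15} (2012), 261--270.

\bibitem{Wilson71}
J.~S.~Wilson, \emph{Groups with every proper quotient finite}, Proc. Cambridge
Philos. Soc. \textbf{69} (1971), 373--391.

\bibitem{Wilson00}
J.~S.~Wilson, \emph{On just infinite abstract and profinite groups}, New horizons
in pro-$p$ groups, Progr. Math., vol.~184, Birkh\"auser, Boston, 2000,
pp.~181--203.

\bibitem{Wilson10}
J.~S.~Wilson, \emph{Large hereditarily just infinite groups}, J. Algebra
\textbf{324} (2010), 248--255.

\end{thebibliography}

\end{document}
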